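# Depth and lifetime of nonresonant holes: Optimal bounds for stochastic dynamics

Claude

*Autonomous unpublished manuscript*

*The recovery of nonresonant spectral holes is analysed for arbitrary master equations with detailed balance and bounded dipole moments. A hole can outlive the dielectric relaxation by any factor, even for a pure Debye response, but only at the expense of its depth. For a weak pump, the modification of the step response after a waiting time $t_w$ is at most $SX/\sqrt{2et_w}$, up to a term of order $1/t_w$. The factors $S$ and $X$ are fixed by the pump, the linear response and the size of the dipoles. Both the exponent and the constant are optimal. For $n$ cycles of a strong pump of amplitude $E_P$, the longest possible lifetime of a hole of fixed small depth grows as $\exp(4n\mu E_P/k_BT)$, where $\mu$ bounds the dipole moments. The bounds do not depend on the number of states or on the energy landscape.*

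The primary response of supercooled liquids, relaxor ferroelectrics and other disordered materials is slow and far from exponential [1]. Nonresonant spectral hole burning (NHB) probes it by modifying the response with a large ac field and watching this modification, the 'hole', disappear again [2]. In supercooled liquids the holes refill on the time scale of the dielectric relaxation [2], whereas a relaxor ferroelectric has shown a recovery much slower than the pump period [3]. Such data are mostly analysed with the 'box model', in which the absorbed energy raises local temperatures that then return to the bath temperature [2,4].

Diezemann [5] formulated a response theory for NHB and solved it for a family of random jump models. He found frequency selective holes for heterogeneous relaxation only, and a recovery with the dipole relaxation time. While allowing for other eigenvalues of the master operator in more elaborate models, he concluded that a distinctly longer recovery signals intrinsic non-equilibrium effects. Hole burning has also been calculated for mean-field glasses [6] and Brownian oscillators [7], and the perturbation theory for master equations has been carried to fifth order and applied to several models [8]. Independently, thermodynamic inequalities have been found that limit the speed of a driven system [9] and the enhancement of its transition rates [10]. To my knowledge, none of this work determines which combinations of hole depth and hole lifetime are possible for stochastic dynamics.

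This Letter gives optimal bounds on these combinations for all bounded master equations at once. The main results are Eq. (13) for weak pumps and Eqs. (20,21) for strong ones. The protocol is the usual one [2]. A field $E(s)=\pm E_P\sin\Omega s$ acts on an equilibrated sample for a time $t_p=2\pi n/\Omega$, $n=1,2,\dots$. After a field-free waiting time $t_w$, a small step is applied. The polarization linear in this step, per unit field and averaged over the two signs of the pump, is $R(t)+\Delta R(t,t_w)$, where $R$ is the equilibrium response.

As in ref. [5], the sample consists of independent units. A unit may be a molecule with its environment or a whole cooperative region. It has finitely many states $i$, with dipole components $m_i$ along the field and equilibrium probabilities $p_i>0$. The rate $\kappa_{ik}(E)$ for $k\to i$ is a smooth function of the field and has no other time dependence. With $\beta=1/k_BT$, detailed balance states that the 'conductances'

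$$c_{ik}(E)=\kappa_{ik}(E)\,p_k\,e^{\beta Em_k}\tag{1}$$

are symmetric in $i$ and $k$. The only further assumption is that, for all states and all allowed transitions,

$$|m_i|\le\mu,\qquad |\partial_E\ln c_{ik}(E)|\le\beta\mu .\tag{2}$$

I write $B_{ik}=\beta^{-1}\partial_E\ln c_{ik}(0)$, $b=\max|B_{ik}|\le\mu$ and $\xi=\beta\mu E_P$. For Arrhenius rates, $\kappa_{ik}(E)=\kappa_{ik}(0)e^{\beta E(B_{ik}-m_k)}$, the quantity $B_{ik}$ is the dipole moment of the transition state. The coupling of ref. [5] is the case $B_{ik}=\alpha(m_i+m_k)$, with $\mu$ enlarged if $|\alpha|>1/2$. Ergodicity is not required, so static distributions of relaxation times are included.

Let $\langle f,g\rangle=\sum_ip_if_ig_i$, $\|f\|^2=\langle f,f\rangle$ and $(L_Ef)_i=\sum_k\kappa_{ki}(E)(f_k-f_i)$. Write the populations as $p_ih_i$ and put $u=e^{-\beta Em}h$. Eq. (1) and the master equation give

$$\langle f,e^{\beta Em}L_Eg\rangle=-\sum c(E)\,\nabla f\,\nabla g,\qquad \dot h=e^{\beta Em}L_Eu .\tag{3}$$

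Here the sum runs over unordered pairs of states, and $\nabla f=f_i-f_k$. In zero field I use $L=L_0$, $P_t=e^{tL}$ and the forms

$$\mathcal E(f,g)=\sum c(0)\nabla f\nabla g=-\langle f,Lg\rangle,\qquad \mathcal E_B(f,g)=\sum c(0)B\,\nabla f\nabla g .$$

With $\mathcal E(f)=\mathcal E(f,f)$, the Schwarz inequality gives $|\mathcal E_B(f,g)|\le b\sqrt{\mathcal E(f)\mathcal E(g)}$. The operator $-L$ has orthonormal eigenfunctions $\psi_l$ with eigenvalues $\lambda_l\ge0$, and from now on $m_l=\langle\psi_l,m\rangle$.

Let $V=\partial_EL_E|_{E=0}$, and let $\bar h$ be $h(t_p)$ averaged over the two pumps. For any pump amplitude,

$$\Delta R=\langle v,r_t\rangle,\qquad v=P_{t_w}(\bar h-1),\qquad r_t=\int_0^t\!ds\,P_sVP_{t-s}m .\tag{4}$$

The function $r_t$ is the step response of a unit that starts in a given state. The probe and the pump can now be treated separately.

I begin with the probe. Differentiating Eq. (3) gives $\langle f,Vg\rangle=-\beta\langle f,mLg\rangle-\beta\mathcal E_B(f,g)$. The function $y_s=m(P_{t-s}m-P_tm)$ obeys $\partial_sy_s=-mLP_{t-s}m$. It vanishes at $s=0$ and equals $D_t=m(m-P_tm)$ at $s=t$. An integration by parts therefore yields, for any $v$,

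$$\langle v,r_t\rangle=\beta\langle v,P_tD_t\rangle+\beta\int_0^t\!ds\,\big[\mathcal E(P_sv,y_s)-\mathcal E_B(P_sv,P_{t-s}m)\big].\tag{5}$$

Such a splitting into a correlation and a remainder is familiar from the theory of aging [11]. For $v=1$ it gives $R(t)=\beta\langle1,D_t\rangle=\beta\sum_lm_l^2(1-e^{-\lambda_lt})$. Since $\|y_s\|\le\mu^2$ and $\int_0^\infty\mathcal E(P_sm)\,ds\le\mu^2/2$, one has

$$\big|\langle v,r_t\rangle-\beta\langle v,P_tD_t\rangle\big|\le\beta\mu^2\Big[t\|Lv\|+\sqrt{t\,\mathcal E(v)/2}\Big].\tag{6}$$

Furthermore, $\|D_t\|^2\le\mu^2\|m-P_tm\|^2=\mu^2[2R(t)-R(2t)]/\beta$. The standard deviation of $\beta D_t$ is thus at most $S(t)$, where

$$S(t)^2=\beta\mu^2\,[2R(t)-R(2t)]-R(t)^2 .\tag{7}$$

Equality holds if $m^2=\mu^2$ in all states. From $R(2t)\ge R(t)$ it follows that $S\le\beta\mu^2/2$. The $v$ of Eq. (4) has zero mean, so $\beta|\langle v,P_tD_t\rangle|\le S\|v\|$.

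Next I treat a weak pump and expand $h=1+h_1+h_2+\cdots$ in powers of $E_P$, and likewise $u$. Then $\bar h-1=h_2(t_p)+O(E_P^4)$, and the corresponding signal is denoted by $\Delta R_2$. In first order, Eq. (3) gives

$$h_1=\beta\sum_lm_lx_l\psi_l,\qquad u_1=h_1-\beta Em,\qquad \dot x_l=\lambda_l(E-x_l),\quad x_l(0)=0 .$$

The energy absorbed by a Debye process of rate $\lambda$ and unit strength is

$$w(\lambda)=\int_0^{t_p}\!E\dot x\,ds=E_P^2\,\epsilon''\big[\pi n-\epsilon''(1-e^{-\lambda t_p})\big],\qquad \epsilon''=\frac{\lambda\Omega}{\lambda^2+\Omega^2}.\tag{8}$$

It obeys $w\le\pi nE_P^2/2$ and $w/\lambda\le E_P^2t_p/2$, with $w/\lambda$ defined at $\lambda=0$ by continuity. Also $w=x(t_p)^2/2+\lambda\int(E-x)^2ds$, which implies

$$\int_0^{t_p}\mathcal E(u_1)\,ds\le\beta^2\sum_lm_l^2w(\lambda_l)\le\pi n\xi^2/2 .$$

In second order $u_2=h_2-q$, with $q=\beta Em(h_1-\beta Em/2)$. Eq. (3) becomes

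$$\partial_s\langle f,h_2\rangle=-\mathcal E(f,h_2)+\mathcal E(f,q)-\beta E\,\mathcal E_B(f,u_1).$$

With $f_s=P_{t_p-s}f$, and with $h_2$ taken at $t_p$ from here on, the solution is

$$\langle f,h_2\rangle=\int_0^{t_p}\!ds\,\big[\mathcal E(f_s,q)-\beta E\,\mathcal E_B(f_s,u_1)\big].\tag{9}$$

Eqs. (5,9) give the NHB signal of any master equation. The two terms of Eq. (9) act very differently on a slow mode of rate $\lambda$. The first is of order $\lambda$. The second describes a rectification of the oscillating currents and can be of order $\sqrt\lambda$.

To quantify this, note that $|x_l|\le E_P$, so that $\|q\|\le\frac32\xi^2|\sin\Omega s|$. The first term of Eq. (9) is therefore at most $(3/\pi)\xi^2t_p\|Lf\|$ in modulus. In the second term I replace $f_s$ by $f$. From $(1-e^{-x})^2\le x$ one gets $\mathcal E(f_s-f)\le(t_p-s)\|Lf\|^2$, so the error is at most

$$\beta b\,\|Lf\|\Big[\int_0^{t_p}\!E^2(t_p-s)\,ds\int_0^{t_p}\!\mathcal E(u_1)\,ds\Big]^{1/2}\le\sqrt{\pi n/8}\;\xi^2t_p\|Lf\| .$$

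What remains involves $U=-\int_0^{t_p}Eu_1\,ds=\beta\sum_lm_l\psi_l\,w(\lambda_l)/\lambda_l$, and altogether

$$\big|\langle f,h_2\rangle-\beta\mathcal E_B(f,U)\big|\le Y\|Lf\|,\qquad Y=2\sqrt n\,\xi^2t_p .\tag{10}$$

Moreover $\beta|\mathcal E_B(f,U)|\le X\sqrt{\mathcal E(f)}$, with the 'excitation profile'

$$X(\Omega)=\beta^2b\Big[\sum_lm_l^2\,\frac{w(\lambda_l)^2}{\lambda_l}\Big]^{1/2}\le\frac12\,\xi^2\sqrt{\pi nt_p}.\tag{11}$$

Apart from $b$, it contains only the rates and strengths of the linear spectrum.

The waiting period now acts as a spectral filter. Insert $f=(-L)^aP_{t_w}g$ with $\|g\|=1$ into Eq. (10), and use $\max_\lambda\lambda^ae^{-\lambda t_w}=C_at_w^{-a}$ with $C_a=(a/e)^a$. For $v=P_{t_w}h_2$ and $a\ge0$ this gives

$$\|(-L)^av\|\le C_{a+1/2}\,X\,t_w^{-a-1/2}+C_{a+1}\,Y\,t_w^{-a-1}.\tag{12}$$

Here $C_{1/2}=(2e)^{-1/2}<0.429$, $C_1<0.368$, $C_{3/2}<0.410$ and $C_2<0.542$.

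Let $t_w\ge t_0=\max(t,t_p)$, and measure remainders in units of $\beta\mu^2\sqrt n\,\xi^2t_0/t_w$. By Eqs. (11,12), $S\|v\|$ exceeds $SX/\sqrt{2et_w}$ by at most $0.37$ units. The two terms on the right of Eq. (6) are at most $1.50$ and $0.85$ units. Hence, *for every master equation obeying Eqs. (1,2) and all $t_w\ge t_0$,*

$$|\Delta R_2(t,t_w)|\le\frac{S(t)\,X(\Omega)}{\sqrt{2e\,t_w}}+3\sqrt n\,\beta\mu^2\xi^2\,\frac{t_0}{t_w}.\tag{13}$$

Three features of this law should be noted.

(i) No microscopic rate and no count of states appears. The bound therefore carries over to limits of master equations in which the signals converge, such as discretized Fokker-Planck equations.

(ii) It limits every single component of the recovery. Write $\Delta R_2=\sum_\lambda A_\lambda e^{-\lambda t_w}$ and apply Eqs. (6,10) to the projection of $h_2$ onto one eigenspace. Then

$$|A_\lambda|\le\big(X\sqrt\lambda+Y\lambda\big)\big(S+\beta\mu^2[\lambda t+\sqrt{\lambda t/2}]\big).\tag{14}$$

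The depth of a long-lived component thus falls at least as the inverse square root of its lifetime.

(iii) The leading term requires both rectification and a state-dependent relaxation. If $B$ is the same for all transitions, then $\mathcal E_B(f,U)=-B\langle Lf,U\rangle$ joins the remainder of Eq. (10), much as in the no-pumping theorem [12]. If $D_t$ is the same in all states, the term $\langle v,P_tD_t\rangle$ vanishes. In either case the hole obeys a bound of order $1/t_w$. For two-state dipoles, $m=\pm\mu$, with $R=\beta\mu^2(1-\Phi)$, one has $S=\beta\mu^2\sqrt{\Phi(2t)-\Phi(t)^2}$, which vanishes for a Debye process.

To see that these limits are reached, I consider a specific model. It couples a dipole $m=\mu\sigma$, $\sigma=\pm1$, to an Ehrenfest urn [13] with levels $j=0,\dots,K$, $K\ge2$, in the manner of a ratchet [14]. The rates of this 'ladder' are

$$\begin{aligned}(\sigma,j)&\to(-\sigma,j+1):&&\gamma(1-j/K)\,e^{-2\beta\mu E\sigma},\\(\sigma,j)&\to(-\sigma,j-1):&&\gamma j/K,\\(\sigma,j)&\to(-\sigma,j):&&g_j\,e^{-\beta\mu E\sigma}.\end{aligned}\tag{15}$$

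They obey Eqs. (1,2) with $p=2^{-K-1}\binom Kj$ and $b=\mu$. For a step in $j$, $B$ is the dipole moment of the upper state, and for the pure flips $B=0$.

The variable $z=(2j-K)/\sqrt K$ is a normalized eigenfunction of $-L$ with eigenvalue $\lambda=2\gamma/K$. On every step in $j$ one has $B\nabla z=\nabla m/\sqrt K$, and in zero field these steps flip the dipole at the total rate $\gamma$. Thus, for any $f$ and any choice of the $g_j$,

$$\mathcal E_B(z,f)=\sqrt{2\gamma\lambda}\;\langle m,f\rangle .\tag{16}$$

First let $g_j=g$ be constant. The linear response is then exactly of Debye form, with $1/\tau=2(\gamma+g)$. From $Vm=\beta\mu^2(1/\tau-\sqrt{2\gamma\lambda}\,z)$ one finds

$$r_t=\beta\mu^2\Big[1-e^{-t/\tau}-z\,\tau\sqrt{2\gamma\lambda}\;\frac{e^{-\lambda t}-e^{-t/\tau}}{1-\lambda\tau}\Big].$$

In Eq. (9), $q$ is the same in all states and $\langle m,u_1\rangle=-\beta\mu^2\tau\dot x$, where $x$ belongs to the rate $1/\tau$. Eqs. (4,9,16) then give

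$$\Delta R_2=-\beta^3\mu^4\,\frac{2\gamma\lambda\tau^2}{1-\lambda\tau}\,\big(e^{-\lambda t}-e^{-t/\tau}\big)\,e^{-\lambda t_w}\int_0^{t_p}\!ds\,e^{-\lambda(t_p-s)}E\dot x .\tag{17}$$

For $K\to\infty$ the integral tends to $w(1/\tau)>0$. The modification recovers exponentially with the time constant $1/\lambda\ge K\tau$, of which the linear spectrum shows no trace. An arbitrarily long second time scale is therefore compatible with equilibrium stochastic dynamics, contrary to the conclusion of ref. [5]. At $t_w=1/\lambda$ the signal is proportional to $1/t_w$, so this order is optimal when $D_t$ is the same in all states.

Now let the flip rate depend on the slow variable:

$$g_j=\eta\,G(z),\qquad G(z)=M+\max(-M,\min(z,M)),\qquad \eta,M>0 .$$

The parameters $\gamma$, $\Omega$, $n$ and $t>0$ are arbitrary but fixed. By Eqs. (10,16), the ratio $\varrho=\langle z,h_2\rangle/(X\sqrt\lambda)$ is

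$$\varrho=\frac{\sqrt{2\gamma}\,\sum_lm_l^2\,w(\lambda_l)/\lambda_l}{\mu\,\big[\sum_lm_l^2\,w(\lambda_l)^2/\lambda_l\big]^{1/2}}+O(K^{-1/2}).$$

Since $\|(L+2\gamma)m\|\le4\mu\eta M$, the weights $m_l^2$ concentrate at $\lambda_l=2\gamma$ as $\eta\to0$, uniformly in $K$. The functions $w/\lambda$ and $w^2/\lambda$ are bounded and continuous. Hence $\varrho\to1$ if first $K\to\infty$ and then $\eta\to0$, while $X$ stays positive.

For the probe, put $\varphi_j=e^{-2(\gamma+g_j)t}$. Its values on neighbouring levels differ by $O(K^{-1/2})$, so that $(\partial_t-L)(\sigma\varphi)=O(K^{-1/2})$ uniformly in $j$. Because $P_t$ does not increase the maximum norm, $D_t=\mu^2(1-\varphi_j)+O(K^{-1/2})$. Since $m^2=\mu^2$, one can write

$$\beta D_t=R(t)+S\,(z\cos\theta+z_\perp\sin\theta),$$

where $z_\perp$ is normalized and orthogonal to $1$ and $z$.

For $K\to\infty$, $z$ becomes a standard Gaussian variable. Then $S$ has a positive limit, and $\cos\theta$ tends to the correlation coefficient of $z$ and $-e^{-2\eta G(z)t}$. This coefficient is arbitrarily close to one if $M$ is large and $\eta$ is then taken small.

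Choose $t_w=1/(2\lambda)=K/(4\gamma)$, for which $\sqrt\lambda\,e^{-\lambda t_w}=(2et_w)^{-1/2}$. Bounding the contribution of $z_\perp$ by $S\|v\|\,|\sin\theta|$ and using Eqs. (6,12) gives

$$\Delta R_2\ge\frac{SX}{\sqrt{2e\,t_w}}\,\big(\varrho\cos\theta-|\sin\theta|\big)-O(1/t_w).\tag{18}$$

For suitable fixed $M$ and $\eta$ and all large $K$, the bracket is as close to one as desired, and $SX$ stays bounded away from zero. *Neither the exponent $1/2$ nor the constant $1/\sqrt{2e}$ in Eq. (13) can be improved, at any pump frequency, number of cycles or probe time.* This optimality refers to the class of models as a whole, and not to every prescribed linear spectrum.

Up to this point the pump has been weak. For arbitrary $\xi$, let $Q=-\int_0^{t_p}\dot E\,\langle m,h\rangle\,ds$ be the work done on a unit. It obeys $\beta Q\le4n\xi$, because $\int|\dot E|\,ds=4nE_P$. By Eq. (3),

$$\partial_s\langle h,\ln u\rangle=-\Sigma-\beta\dot E\langle m,h\rangle,\qquad \Sigma=\sum c(E)\,\nabla u\,\nabla\ln u\ge0 .$$

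The quantity $\langle h,\ln u\rangle$ is zero at $s=0$ and is a non-negative relative entropy at $s=t_p$. Thus $\int_0^{t_p}\Sigma\,ds\le\beta Q$. From $|\nabla u|\le(\max u)\,|\nabla\ln u|$, the Schwarz inequality and Eq. (2) one obtains

$$|\partial_s\langle f,h\rangle|^2\le\Sigma\;(\max u)\,e^{\beta\mu|E|}\,\mathcal E(f).$$

These steps are those of the usual thermodynamic speed limits [9].

The factor $\max u$ can be controlled by the protocol alone. Eq. (3) gives $\dot u=L_Eu-\beta\dot Emu$, and $L_Eu\le0$ in the state where $u$ is largest. Therefore $\ln\max u(s)\le\beta\mu\int_0^s|\dot E|\,ds'$. The field returns to zero, so $|E(s)|\le\int_s^{t_p}|\dot E|\,ds'$, and together $(\max u)\,e^{\beta\mu|E|}\le e^{4n\xi}$. Integrating over the pump, with $Q$ now averaged over its two signs, gives

$$|\langle f,\bar h-1\rangle|\le e^{2n\xi}\sqrt{\beta Q\,t_p\,\mathcal E(f)}.\tag{19}$$

Consequently Eq. (12) holds for the exact $v$ of Eq. (4), with $Y=0$ and with $X$ replaced by $e^{2n\xi}\sqrt{\beta Qt_p}$. For $t_w\ge t$, the term $S\|v\|$ and the two terms of Eq. (6) contribute the coefficients $0.215$, $0.410$ and $0.261$, whose sum is below one. *At any pump amplitude and for all $t_w\ge t$,*

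$$|\Delta R(t,t_w)|\le\beta\mu^2\,e^{2n\xi}\sqrt{\beta Q\,t_p/t_w}.\tag{20}$$

The exponential factor is not an artefact. Consider a chain of states $j=0,\dots,2n$ with dipole moments $\mu_j=(-1)^{j-1}\mu$, together with a trap consisting of two states $T_\pm$ with moments $\pm\mu$. With $\gamma=1/t_p$ and $\Delta=2\xi-1-\ln(2\pi n^2\sqrt\xi)$, the rates are

$$\begin{aligned}j-1\to j&:\ \gamma e^{2\beta E\mu_j-\Delta},&\quad j\to j-1&:\ \gamma,\\ 2n\to T_-&:\ \gamma,&\quad T_-\to2n&:\ \gamma e^{-2n\Delta},\\ T_\pm\to T_\mp&:\ \gamma e^{\mp\beta\mu E}.\end{aligned}$$

Eqs. (1,2) hold with $p_j=p_0e^{-j\Delta}$ and $p_{T_\pm}=p_0$. I take $\xi\to\infty$ at fixed $n$, $t$, $t_p$, $\beta$ and $\mu$, so that $p_0\to1/3$.

Represent the transitions by independent Poisson clocks, with one common clock for all downward steps. For the positive pump, the rate of the step $j-1\to j$ is at least $\gamma e^{2\xi-1-\Delta}$ in the window $|\Omega s-(j-\frac12)\pi|\le\xi^{-1/2}$ around the $j$th extremum of the field. The window has length $t_p/(\pi n\sqrt\xi)$, so the integrated rate is at least $2n$.

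With probability at least $e^{-1}(1-2ne^{-2n})>1/4$, every upward clock rings in its window and the downward clock is silent throughout the pump. A unit starting at $j=0$ then ends the pump at $j=2n$ or in the trap. From $j=2n$ its next jump leads into the trap with probability $1/2$.

Choose $t_w=t_pe^{2n\Delta}/\xi$. For either sign of the pump, the probability of an escape from the trap before the probe is $O(1/\xi)$. The averaged trap population therefore exceeds its equilibrium value by at least $\frac12\cdot\frac13\cdot\frac18-o(1)=\frac1{48}-o(1)$. The population of the states $1,\dots,2n$ tends to zero, because in zero field they are emptied within times of order $t_p$ and refilled at vanishing rates.

In small probe fields the rates converge to those of a model in which $j=0$ is absorbing and the trap is a closed two-level system. Hence $r_t\to0$ at $j=0$, $r_t\to\beta\mu^2(1-e^{-2t/t_p})$ in the trap, and $r_t$ stays bounded elsewhere. For $t=t_p$, Eq. (4) gives $\Delta R>\beta\mu^2/60$ for all large $\xi$, at a waiting time with $\ln(t_w/t_p)=4n\xi-O(\ln\xi)$.

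Let $\Theta$ be the supremum of the waiting times at which some model obeying Eqs. (1,2) has $|\Delta R(t_p,t_w)|\ge\delta\beta\mu^2$, for a fixed $0<\delta\le1/60$. Eq. (20) gives $\Theta\le4n\xi e^{4n\xi}t_p/\delta^2$ for large $\xi$. Together with the example, this shows that for fixed $n$ and $\xi\to\infty$,

$$\ln(\Theta/t_p)=4n\,\beta\mu E_P+O(\ln\xi).\tag{21}$$

The exponent is the largest work that the pump can do on the dipole, in units of $k_BT$.

These results change what can be inferred from a slow recovery such as that of ref. [3]. The 'nonlinear Debye model' proposed for it in ref. [5] has a barrier shift obeying $\partial_s\delta U+\lambda\,\delta U=c\,\partial_sE^2$. This gives $\delta U(t_p)=-c\lambda\int_0^{t_p}e^{-\lambda(t_p-s)}E^2ds$. Its depth is proportional to its recovery rate, just as in the equilibrium model of Eq. (17), so this scaling cannot tell the two apart.

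Local heating is different if the thermal relaxation time is treated as a free parameter. As this time grows, the temperature rise tends to the absorbed energy divided by the heat capacity, and the depth becomes independent of the lifetime. By Eq. (13), no isothermal master equation with a fixed $\mu$ can reproduce that limit. The usual box model, with thermal times tied to the dielectric ones [4], does not involve this limit. Conversely, a measured long-lived hole gives through Eqs. (13,20) a lower bound on the dipole moment $\mu$ of the independently relaxing units.

In summary, the NHB signal of a general master equation has been separated into pump and probe parts, and both have been bounded without reference to a particular model. Equilibrium stochastic dynamics permits recovery times far beyond the dielectric relaxation time. For a weak pump the price is a depth that falls at least as the inverse square root of the lifetime, with an optimal coefficient that can be evaluated from the linear response and the dipole bounds. For a strong pump the lifetime can grow exponentially, at the optimal rate given by Eq. (21). A long lifetime alone is therefore no evidence of non-equilibrium effects. What excludes a description by such a master equation is a hole that is too deep for its lifetime.
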